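\documentclass[10pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\size{\operatorname{size}}
\def\height{\operatorname{ht}}
\def\ara{\operatorname{ara}}
\def\gr{\operatorname{gr}}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\QL}{\mathcal L}
\newcommand{\wh}{\widehat}

\begin{document}
\title{On the Size of an Ideal under Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The size of an ideal $I$ is the order of growth of the Hochster-Huneke quasilength of $R/I^n$. Jiang asked whether the size of an ideal in a local ring is unchanged by completion. In prime characteristic we prove that it is, for all Nagata local rings and all homomorphic images of regular local rings. This follows from a descent theorem for flat local homomorphisms. In arbitrary characteristic we obtain the same answer for all Noetherian local rings of dimension at most three, and we compute the size of every ideal of dimension one.\\
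{\it Keywords:} quasilength, size of an ideal, completion, formal fibre, flat descent.\\
{\it AMS Classification:} 13B35, 13A35, 13C15, 13H15.
\end{abstract}

\section{Introduction}
Quasilength was introduced by Hochster and Huneke \cite{hh} in their study of top local cohomology modules (see also \cite{hz}). Let $I$ be an ideal of a Noetherian ring $R$ and $M$ a finitely generated module killed by a power of $I$. The quasilength $\QL_I(M)$ is the least $N$ for which there is a filtration
$$0=M_0\subseteq M_1\subseteq\cdots\subseteq M_N=M$$
whose factors are cyclic and killed by $I$. Jiang \cite{j} defined the size of $I$ as the order of growth of the function $\QL_I(R/I^n)$, and showed that it lies between the superheight and the arithmetic rank of $I$.

Suppose that $(R,\fm)$ is local with completion $\wh R$. A filtration over $R$ induces one over $\wh R$, so $\size(I\wh R)\leq\size(I)$. If $I$ is $\fm$-primary, both sides equal $\dim R$. Equality also holds if $R$ is excellent and Henselian, since a filtration of $R/I^n$ is a solution of a system of polynomial equations and Artin approximation applies \cite{p}. In general, however, a filtration over $\wh R$ can be imitated over $R$ only modulo a power of $\fm$. Even for an excellent ring, approximation gives an \'etale neighbourhood which depends on $n$, with no bound for its degree. Jiang \cite[Question 4.1(3)]{j} asked: Is $\size(I\wh R)=\size(I)$ for every ideal $I$ of a local ring $R$? He mentions a forthcoming paper on some of his questions, which we have not seen.

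We answer this question affirmatively in two situations. The first is that of prime characteristic and arbitrary dimension, under a condition on the formal fibres which holds for all Nagata rings, hence all excellent rings, and for all homomorphic images of regular local rings. The second is that of an arbitrary Noetherian local ring of dimension at most three. We do not settle the remaining cases, which are listed in Remark \ref{open}. In Section 2 we show how to patch filtrations given on localizations of $R$, so that only a module of finite length is left over. The descent theorem in prime characteristic is proved in Section 3. The last section deals with ideals of small dimension. There we extend Jiang's computation of the size of certain one-dimensional primes \cite[Theorem 3.16]{j} to all one-dimensional ideals, and deduce the second result.

\section{Patching filtrations}
Throughout, $R$ is a commutative Noetherian ring, $I=(f_1,\ldots,f_r)$ is an ideal of $R$, and $I_n=(f_1^n,\ldots,f_r^n)$.

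\begin{definition}\cite[Definition 3.2]{j}
The {\it size} of $I$ is
$$\size(I)=\inf\{s\geq0:\ \QL_I(R/I^n)/n^s\text{ is bounded}\}.$$
For an $R$-algebra $S$ and an $S$-module $M$, we write $\QL_S(M)$ for the quasilength of $M$ over $S$ with respect to $IS$. We put
$$\lambda_S(n)=\QL_S(S/I_nS),\qquad \sigma(S)=\size(IS).$$
\end{definition}

\begin{remark}\label{basic}
i) We have $\QL_R(M)\leq N$ if and only if $M$ has generators $v_1,\ldots,v_N$ with $Iv_j\subseteq Rv_1+\cdots+Rv_{j-1}$ for all $j$. It follows that quasilength is subadditive on short exact sequences, and that it does not increase on passing to a quotient module or under base change \cite[Proposition 1.1]{hh}.\\
ii) The size of $I$ depends only on $\sqrt I$, and it can be computed with $I_n$ in place of $I^n$. Thus $\sigma(S)$ is the order of growth of the nondecreasing function $\lambda_S$. If $S\to S'$ is a homomorphism of $R$-algebras, then $\sigma(S')\leq\sigma(S)$. See \cite[Remark 3.6, Proposition 3.7, Lemma 3.9]{j}.\\
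iii) If $R$ is local and $I$ is primary to the maximal ideal, then $\QL_I(R/I^n)$ lies between $\ell(R/I^n)/\ell(R/I)$ and $\ell(R/I^n)$, so $\size(I)=\dim R$. Hence, for any $R$ and any minimal prime $P$ of $I$, we have $\sigma(R)\geq\sigma(R_P)=\height P$.
\end{remark}

We begin with two comparisons of sizes.

\begin{lemma}\label{free}
Let $A$ be an $R$-algebra and $B$ an $A$-algebra which is free of finite rank $e\geq1$. Then $\QL_A(M)\leq e\,\QL_B(B\otimes_AM)$ for every $A$-module $M$ of finite quasilength. In particular, $\sigma(A)=\sigma(B)$.
\end{lemma}
\begin{proof}
A cyclic $B$-module killed by $I$ is generated by $e$ elements over $A$, so its quasilength over $A$ is at most $e$. Hence $\QL_A(B\otimes_AM)\leq e\,\QL_B(B\otimes_AM)$, and $M$ is a quotient of $B\otimes_AM$ as an $A$-module. The last assertion follows by Remark \ref{basic}, (ii).
\end{proof}

\begin{lemma}\label{components}
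\textup{(i)} $\sigma(R)$ is the maximum of $\sigma(R/\fq)$ over the minimal primes $\fq$ of $R$.\\
\textup{(ii)} $\size(I\cap J)\leq\max\{\size(I),\size(J)\}$ for every ideal $J$ of $R$.
\end{lemma}
\begin{proof}
(i) Take a filtration of $R$ with factors $R/\fp_j$, where each $\fp_j$ is prime. It induces a filtration of $R/I_n$ by quotients of the modules $R/(\fp_j+I_n)$. Therefore $\lambda_R(n)\leq\sum_j\lambda_{R/\fp_j}(n)$. Each $\fp_j$ contains a minimal prime, so the claim follows from Remark \ref{basic}, (ii).

(ii) We may replace $I\cap J$ by $IJ$. Choose generators of $J$, and use their products with the $f_i$ as generators of $IJ$. Then $(IJ)_n=I_nJ_n$. The module $I_n/I_nJ_n$ is a quotient of $(R/J_n)^r$, and a module killed by $I$ or by $J$ is killed by $IJ$. Hence
$$\QL_{IJ}(R/I_nJ_n)\leq\QL_I(R/I_n)+r\,\QL_J(R/J_n).\qedhere$$
\end{proof}

The next lemma clears denominators in a filtration. It is in the spirit of Forster's local-global argument for numbers of generators \cite{f}.

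\begin{lemma}\label{patch}
Let $W_1,\ldots,W_t$ be multiplicative subsets of $R$. For each $n$ there is an ideal $\fa\supseteq I_n$ which meets every $W_i$ and satisfies
$$\QL_R(\fa/I_n)\leq\sum_{i=1}^t\lambda_{W_i^{-1}R}(n).$$
\end{lemma}
\begin{proof}
A sum of submodules is a quotient of their direct sum, so it is enough to treat one multiplicative set $W$. Let $N=\lambda_{W^{-1}R}(n)$. Choose $u_1,\ldots,u_N\in R$ whose images generate $W^{-1}(R/I_n)$ as in Remark \ref{basic}, (i). We construct $v_j=w_ju_j$ with $w_j\in W$ by induction on $j$. After localization, $Iu_j$ is contained in $(v_1,\ldots,v_{j-1})+I_n$. As $I$ is finitely generated, there is $w_j\in W$ such that
$$Iw_ju_j\subseteq(v_1,\ldots,v_{j-1})+I_n$$
holds in $R$. Put $\fa=(v_1,\ldots,v_N)+I_n$. Then $\QL_R(\fa/I_n)\leq N$ and $W^{-1}\fa=W^{-1}R$.
\end{proof}

\begin{proposition}\label{closed}
Let $(R,\fm)$ be local. Let $W_1,\ldots,W_t$ be multiplicative subsets such that each prime $\fp\neq\fm$ containing $I$ is disjoint from some $W_i$. Then
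$$\sigma(R)=\max\{\sigma(\wh R),\sigma(W_1^{-1}R),\ldots,\sigma(W_t^{-1}R)\}.$$
\end{proposition}
\begin{proof}
The right side is at most $\sigma(R)$ by Remark \ref{basic}, (ii). Given $n$, let $\fa$ be as in Lemma \ref{patch}. No prime other than $\fm$ contains $\fa$. So $R/\fa=\wh R/\fa\wh R$, and this is a quotient of $\wh R/I_n\wh R$. Therefore
$$\lambda_R(n)\leq\QL_R(\fa/I_n)+\QL_R(R/\fa)\leq\sum_{i=1}^t\lambda_{W_i^{-1}R}(n)+\lambda_{\wh R}(n),$$
which gives the other inequality.
\end{proof}

\section{Descent in prime characteristic}
In this section $R$ has prime characteristic $p$, and $q,q'$ denote powers of $p$. We compare the size of an ideal with the size of its extension along a flat local homomorphism. The homomorphisms which arise at the generic points of the fibres will be of the following kind.

\begin{definition}
A flat local homomorphism $(A,\fm)\to T$ of Noetherian local rings is {\it admissible} if $T/\fm T$ is Artinian, and either $T/\fm T$ is a complete intersection or the residue field of $T$ is separable over that of $A$.
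\end{definition}

The role of the characteristic is that one filtration gives a bound for the size. The Frobenius argument below is the one used by Hochster and Huneke to show that the content of local cohomology is $0$ or $1$ \cite[Theorem 3.9]{hh}.

\begin{lemma}\label{frobenius}
Let $S$ be an $R$-algebra. Then $\lambda_S(qq')\leq\lambda_S(q)\lambda_S(q')$. Consequently, if $s\geq0$ and $\lambda_S(q)\leq q^s$ for one $q>1$, then $\sigma(S)\leq s$.
\end{lemma}
\begin{proof}
Let $N=\lambda_S(q)$. Choose $v_1,\ldots,v_N\in S$ such that
$$1\in(v_1,\ldots,v_N)+I_qS,\qquad f_iv_j\in(v_1,\ldots,v_{j-1})+I_qS$$
for all $i,j$. Raise these relations to the power $q'$. We see that the elements $v_j^{q'}$ define a filtration of $S/I_{qq'}S$ with $N$ cyclic factors killed by $I_{q'}$. Each factor is a quotient of $S/I_{q'}S$, and the inequality follows.

If $\lambda_S(q)\leq q^s$, then $\lambda_S(q^j)\leq q^{js}$ for all $j\geq1$. Since $\lambda_S$ is nondecreasing, $\lambda_S(n)\leq(qn)^s$ for all $n$.
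\end{proof}

\begin{corollary}\label{spread}
If $\fp$ is a prime of $R$ and $\sigma(R_\fp)<s$, then $\sigma(R_g)<s$ for some $g\notin\fp$.
\end{corollary}
\begin{proof}
Choose $s'$ with $\sigma(R_\fp)<s'<s$, and then $q>1$ with $\lambda_{R_\fp}(q)\leq q^{s'}$. By Lemma \ref{patch} there is an ideal $\fa\supseteq I_q$ which contains an element $g\notin\fp$ and satisfies $\QL_R(\fa/I_q)\leq q^{s'}$. Then $\lambda_{R_g}(q)\leq q^{s'}$, and Lemma \ref{frobenius} applies.
\end{proof}

We next need to replace an Artinian extension by one which can be lifted to a complete ring. The presentation used in the following proof is modelled on the construction of Cohen factorizations in \cite{afh}. The point is that finitely many of its relations always cut out a complete intersection.

\begin{lemma}\label{presentation}
Let $(A,\fm,k)\to T$ be a flat local homomorphism of Artinian local rings such that $T/\fm T$ is a complete intersection. Suppose that a finite system of polynomial equations over $A$ has a solution in $T$. Then it has a solution in an algebra
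$$D=A[Y_1,\ldots,Y_n]_u/(G_1,\ldots,G_c),\qquad u,G_1,\ldots,G_c\in A[Y_1,\ldots,Y_n],$$
such that $D/\fm D\neq0$ and $\dim D/\fm D\leq n-c$.
\end{lemma}
\begin{proof}
Let $K$ be the residue field of $T$ and put $T_0=T/\fm T$. Choose generators $x_1,\ldots,x_s$ of the maximal ideal of $T$, and a well-ordered family $(z_i)_{i\in\Lambda}$ in $T$ whose residues $\bar z_i$ generate the field $K$ over $k$. Map $A[(Z_i)_{i\in\Lambda},X_1,\ldots,X_s]$ to $T$ by $Z_i\mapsto z_i$ and $X_j\mapsto x_j$. Let $P$ be the localization of this polynomial ring at the inverse image of the maximal ideal of $T$. The induced map $P\to T$ is onto, because its image maps onto $K$ and contains generators of the nilpotent maximal ideal. Let $J$ be its kernel. Put $P_0=P/\fm P$, and let $J_0$ be the kernel of $P_0\to T_0$. We write $(X)$ for $(X_1,\ldots,X_s)$.

Let $\Lambda'$ be the set of those $i$ for which $\bar z_i$ is algebraic over $k(\bar z_j:j<i)$. For $i\in\Lambda'$, clearing denominators in the minimal polynomial of $\bar z_i$ gives $\mu_i\in k[Z_j:j\leq i]$. Its leading coefficient $a_i$ with respect to $Z_i$ involves only earlier variables and is a unit of $P_0$. Adjoining the $Z_i$ one at a time, we see by transfinite induction that
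$$P_0/\big((X)+(\mu_i:i\in\Lambda')\big)=K.$$
We shall use the following observation twice. Let $E\subseteq\Lambda'$ be finite. Let $Y$ be a finite set of our variables which contains $X_1,\ldots,X_s$ and all variables occurring in the $\mu_i$ with $i\in E$. Put $a=\prod_{i\in E}a_i$. Then
\begin{equation}\label{dimension}
\dim k[Y]_a/\big((X)+(\mu_i:i\in E)\big)\leq|Y|-s-|E|.
\end{equation}
Indeed, in any quotient domain of this ring the $X_j$ vanish, and each $Z_i$ with $i\in E$ is algebraic over the field generated by the earlier variables.

We first find generators of $J_0$. The image of $\mu_i$ in $T_0$ lies in the maximal ideal, so there is $\xi_i\in(X)P_0$ with $\mu_i-\xi_i\in J_0$. The ring
$$O=P_0/(\mu_i-\xi_i:i\in\Lambda')$$
is local with maximal ideal $(X)O$ and residue field $K$. It is a filtered colimit of rings $k[Y]_\fn/(\mu_i-\xi_i:i\in E)$. Here $E$ and $Y$ are finite, $\fn$ is the contraction of the maximal ideal of $P_0$, and $Y$ is so large that $\xi_i\in(X)k[Y]_\fn$ for $i\in E$. By (\ref{dimension}), the elements $\mu_i-\xi_i$ $(i\in E)$ and $X_1,\ldots,X_s$ form a regular sequence in the regular local ring $k[Y]_\fn$. Passing to the colimit, we find that $X_1,\ldots,X_s$ is a regular sequence on $O$. Hence $\gr_{(X)}O$ is a polynomial ring in $s$ variables over $K$ \cite[Theorem 16.2]{m}, and the completion $\wh O$ is a regular local ring of dimension $s$.

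The ideal $J'=J_0O$ contains a power of $(X)O$. So it is finitely generated, $T_0=\wh O/J'\wh O$, and $J'/(X)J'=J'\wh O/(X)J'\wh O$. As $T_0$ is an Artinian complete intersection, $J'\wh O$ is generated by $s$ elements \cite[Theorem 21.2]{m}. By Nakayama's lemma, so is $J'$. Thus
$$J_0=(\mu_i-\xi_i:i\in\Lambda')+(g_1,\ldots,g_s)$$
for some $g_1,\ldots,g_s\in P_0$.

Since $T$ is flat over $A$, we have $J/\fm J=J_0$. Since $\fm$ is nilpotent, any lifts to $J$ of these generators generate $J$. After multiplying by units, we obtain polynomials $M_i$ $(i\in\Lambda')$ and $\Gamma_1,\ldots,\Gamma_s$ which generate $J$, and whose images in $P_0$ are unit multiples of the $\mu_i-\xi_i$ and the $g_j$.

Now lift the given solution to $P$. The values of the equations at this lift belong to $J$, and so do suitable powers of $X_1,\ldots,X_s$. These finitely many elements lie in the ideal generated by $\Gamma_1,\ldots,\Gamma_s$ and the $M_i$ with $i$ in some finite set $E\subseteq\Lambda'$. Call these generators $G_1,\ldots,G_c$, so that $c=s+|E|$. The ring $P$ is the filtered colimit of the rings $A[Y]_u$ with $Y$ finite and $u$ a unit of $P$. We may therefore choose $Y$ and $u$ with the following properties. The lifted solution is defined over $A[Y]_u$, and the ideal memberships just mentioned hold there. Moreover, for $i\in E$ the element $a_i$ is a unit of $k[Y]_u$, and $M_i$ is a unit multiple of $\mu_i$ in $k[Y]_u/(X)$.

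The system then has a solution in $D=A[Y]_u/(G_1,\ldots,G_c)$. We have $D/\fm D\neq0$ because $D$ maps to $T$. Every prime of $D/\fm D$ contains the $X_j$, and hence the $\mu_i$ with $i\in E$. So $\dim D/\fm D\leq|Y|-c$ by (\ref{dimension}).
\end{proof}

The next lemma is the main step. It gives no bound for the rank of $B$. What matters is that the factor $e$ does not depend on $\fa$.

\begin{lemma}\label{key}
Let $(A,\fm,k)\to T$ be an admissible homomorphism of $R$-algebras, and let $e=\ell_T(T/\fm T)$. For every $\fm$-primary ideal $\fa$ of $A$ there is a nonzero finite free $\wh A$-algebra $B$ such that
$$\QL_B(B/\fa B)\leq e\,\QL_T(T/\fa T).$$
\end{lemma}
\begin{proof}
Put $\bar A=A/\fa$ and $\bar T=T/\fa T$. We claim that there is a flat local homomorphism $\bar A\to T'$ of Artinian rings such that $T'/\fm T'$ is a complete intersection and
$$N:=\QL_{T'}(T')\leq e\,\QL_T(\bar T).$$
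If $T/\fm T$ is a complete intersection, take $T'=\bar T$. Otherwise the residue field $K$ of $T$ is separable over $k$. Choose a coefficient field $k\subseteq\bar A$. By \cite[Theorem 26.9]{m}, the map $k\to\bar T$ extends to a coefficient field $K\subseteq\bar T$. Put $T'=\bar A\otimes_kK$, so that $T'/\fm T'=K$. Lifting a $K$-basis of $\bar T/\fm\bar T$ gives a map $T'^{\,e}\to\bar T$ which is an isomorphism modulo $\fm$. It is an isomorphism, since $\bar T$ is flat over $\bar A$ and $\fm\bar A$ is nilpotent. The claim now follows from Lemma \ref{free}.

By Remark \ref{basic}, (i), an $\bar A$-algebra $C$ satisfies $\QL_C(C)\leq N$ if and only if the system
\begin{equation}\label{system}
\sum_{j=1}^Nb_jv_j=1,\qquad f_iv_j=\sum_{l<j}b_{ijl}v_l\quad(1\leq i\leq r,\ 1\leq j\leq N)
\end{equation}
in the unknowns $v_j,b_j,b_{ijl}$ has a solution in $C$. It has one in $T'$. So it has one in an algebra $D=\bar A[Y_1,\ldots,Y_n]_u/(G_1,\ldots,G_c)$ as in Lemma \ref{presentation}. Lift $u$ and the $G_j$ to $\wh A[Y]$. A maximal ideal of $D/\fm D$ determines a maximal ideal $\fn$ of $\wh A[Y]$ which contains $\fm$ and the $G_j$, does not contain $u$, and has residue field finite over $k$.

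The regular local ring $k[Y]_\fn$ has dimension $n$, and its quotient by the $G_j$ has dimension at most $n-c$. So we can choose $H_1,\ldots,H_{n-c}\in\fn$ such that the $G_j$ and $H_j$ together form a system of parameters of $k[Y]_\fn$. They are then a regular sequence in this ring. Let $B$ be the completion of
$$\wh A[Y]_\fn/(G_1,\ldots,G_c,H_1,\ldots,H_{n-c}).$$
Then $B$ is flat over $\wh A$ by \cite[Corollary to Theorem 22.5]{m}. Since $B/\fm B$ has finite dimension over $k$ and $\wh A$ is complete, $B$ is finite over $\wh A$ \cite[Theorem 8.4]{m}. Hence it is free. Finally, $B/\fa B$ is a $D$-algebra. So (\ref{system}) has a solution in $B/\fa B$, that is, $\QL_B(B/\fa B)\leq N$.
\end{proof}

We can now prove the descent theorem.

\begin{theorem}\label{main}
Let $R\to S$ be a flat local homomorphism of Noetherian local rings of prime characteristic, and $I$ a proper ideal of $R$. Suppose that for each prime $\fp\supseteq I$ there is a minimal prime $\fq$ of $\fp S$ such that $R_\fp\to S_\fq$ is admissible. Then
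$$\size(IS)=\size(I).$$
\end{theorem}
\begin{proof}
Put $\alpha=\sigma(S)$. By Remark \ref{basic}, (ii), it is enough to show that $\sigma(R_\fp)\leq\alpha$ for every prime $\fp\supseteq I$, including the maximal ideal. We argue by induction on $\height\fp$. Let $A=R_\fp$, with maximal ideal $\fm$. Let $T=S_\fq$, with $\fq$ as in the hypothesis, and put $e=\ell_T(T/\fm T)$. Then $\sigma(T)\leq\alpha$. Fix a real number $s>\alpha$.

By induction, $\sigma(A_{\fp'})<s$ for every prime $\fp'\neq\fm$ of $A$ which contains $IA$. By Corollary \ref{spread} and quasi-compactness, there are $g_1,\ldots,g_t\in A$ such that each of these primes misses some $g_i$, and $\sigma(A_{g_i})<s$ for all $i$. If there are no such primes, we take $t=0$. In view of Proposition \ref{closed}, we shall have $\sigma(A)\leq s$ once we show that $\sigma(\wh A)\leq s$.

For all sufficiently large $q$ we have
$$\lambda_T(q)\leq q^s,\qquad\lambda_{A_{g_i}}(q)\leq q^s\quad(1\leq i\leq t).$$
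Fix such a $q>1$. Lemma \ref{patch} gives an ideal $\fa\supseteq I_qA$ of $A$ which contains a power of each $g_i$ and satisfies $\QL_A(\fa/I_qA)\leq tq^s$. This ideal is either $\fm$-primary or the unit ideal. Since $T/\fa T$ is a quotient of $T/I_qT$, we have $\QL_T(T/\fa T)\leq q^s$. By Lemma \ref{key} there is a nonzero finite free $\wh A$-algebra $B$ with
$$\QL_B(B/\fa B)\leq eq^s.$$
If $\fa=A$, we simply take $B=\wh A$. The module $\fa B/I_qB$ is a quotient of $B\otimes_A(\fa/I_qA)$. Therefore
$$\lambda_B(q)\leq\QL_B(\fa B/I_qB)+\QL_B(B/\fa B)\leq(t+e)q^s.$$
Lemma \ref{free} and Lemma \ref{frobenius}, the latter applied to $B$, now give
$$\sigma(\wh A)=\sigma(B)\leq s+\frac{\log(t+e)}{\log q}.$$
The algebra $B$ depends on $q$, but $t$ and $e$ do not. Letting $q$ tend to infinity, we obtain $\sigma(\wh A)\leq s$, and hence $\sigma(A)\leq s$. As $s>\alpha$ was arbitrary, $\sigma(A)\leq\alpha$.
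\end{proof}

\begin{corollary}\label{completion}
Let $R$ be a Noetherian local ring of prime characteristic. Suppose that each formal fibre of $R$ is a complete intersection at one of its generic points. Then $\size(I\wh R)=\size(I)$ for every ideal $I$. This applies in each of the following cases.
\begin{itemize}
\item[i)] $R$ is a Nagata ring, for instance an excellent ring.
\item[ii)] $R$ is a homomorphic image of a regular local ring.
\end{itemize}
\end{corollary}
\begin{proof}
The unit ideal has size zero, so the first assertion is Theorem \ref{main} with $S=\wh R$. Let $\fp$ be a prime of $R$ and $\fq$ a minimal prime of $\fp\wh R$. In case (i) the ring $\wh R/\fp\wh R$ is reduced, so $\wh R_\fq/\fp\wh R_\fq$ is a field. In case (ii), write $R$ as a quotient of a regular local ring $Q$, and let $\fp'\subseteq Q$ and $\fq'\subseteq\wh Q$ be the inverse images of $\fp$ and $\fq$. Then $\wh R_\fq/\fp\wh R_\fq$ is the quotient of the regular local ring $\wh Q_{\fq'}$ by a regular system of parameters of $Q_{\fp'}$. By flatness, this is a regular sequence in $\wh Q_{\fq'}$.
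\end{proof}

Since size is bounded by arithmetic rank \cite[Corollary 3.8]{j}, equations which exist only in the completion now bound the size in $R$.

\begin{corollary}
Let $R$ be as in Corollary \ref{completion} and $I$ a proper ideal. Then $\size(I)\leq\ara(I\wh R)$. In particular, if $I\wh R$ is a set-theoretic complete intersection, then $\size(I)=\height I$.
\end{corollary}

\section{Ideals of small dimension}
In this section $(R,\fm)$ is a Noetherian local ring of any characteristic, and no condition is placed on its formal fibres. We use two known results.

i) Let $P$ be a prime of a Noetherian local ring $B$ with $\dim B/P=1$. If the symbolic powers and the ordinary powers of $P$ define the same topology, then there is an integer $c$ such that $P^{(cn)}\subseteq P^n$ for all $n$ (Swanson \cite[Main Theorem 3.3]{s}).

ii) If $\dim B/P=1$ and such an integer $c$ exists, then $\size(P)=\height P$ (Jiang \cite[Theorem 3.16]{j}).

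For a proper ideal $I$, let $h(I)$ be the largest of the following numbers: the heights of the minimal primes of $I$, and the dimensions of the rings $\wh R/\fq$, where $\fq$ runs over the primes of $\wh R$ such that $I\wh R+\fq$ is primary to the maximal ideal.

\begin{proposition}\label{one}
Let $I$ be a proper ideal with $\dim R/I\leq1$. Then $\size(I)=h(I)$. In particular, the size of $I$ equals its superheight.
\end{proposition}
\begin{proof}
Each number in the definition of $h(I)$ is the height of the extension of $I$ to a Noetherian $R$-algebra in which it stays proper. So $h(I)$ is at most the superheight of $I$, which is at most $\size(I)$ by \cite[Corollary 3.11]{j}. It remains to show that $\sigma(R)\leq h(I)$.

The primes $P\neq\fm$ which contain $I$ are minimal over $I$. They are finite in number, and $\sigma(R_P)=\height P\leq h(I)$. By Proposition \ref{closed} and Lemma \ref{components}, (i), it is enough to bound $\sigma(B)$ for $B=\wh R/\fq$, where $\fq$ is a minimal prime of $\wh R$. If $IB$ is primary to the maximal ideal $\fm_B$, then $\sigma(B)=\dim B\leq h(I)$.

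Otherwise $\sqrt{IB}$ is a finite intersection of primes $P$ with $\dim B/P=1$. By Lemma \ref{components}, (ii), we need only show that $\size(P)\leq h(I)$ for each of them. The ring $B$ is a complete local domain, so $\bigcap_jP^{(j)}=0$. By Chevalley's lemma \cite[Lemma 7]{c}, every power of $\fm_B$ contains some $P^{(j)}$. As $\dim B/P=1$, each $P^n$ is the intersection of $P^{(n)}$ with an ideal containing a power of $\fm_B$. Hence each $P^n$ contains some $P^{(j)}$. The two results quoted above give $\size(P)=\height P$.

The inverse image of $P$ in $\wh R$ has dimension one and contains $I$, so it is a minimal prime of $I\wh R$. By flatness, it has the same height as its contraction to $R$, which is a minimal prime of $I$. Therefore $\height P\leq h(I)$.
\end{proof}

\begin{example}
The second family of numbers in the definition of $h(I)$ cannot be omitted. Let $k$ be a field of characteristic different from $2$, and let
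$$R=\big(k[x,y,z]/(y^2-x^2-x^3)\big)_{(x,y,z)},\qquad P=\big(x-z(z+2),\ y-(z+1)x\big).$$
Then $R/P=k[z]_{(z)}$, so $P$ is a prime of height one. One of the two components of $\wh R$ is $k[[u,z]]$, with $x=u(u-2)$ and $y=(u-1)x$. In this ring $y-(z+1)x=(u-z-2)x$ is a unit multiple of $x$, and it follows that $P$ generates the maximal ideal. Thus $\size(P)=2$ by Proposition \ref{one}.
\end{example}

\begin{theorem}\label{two}
Let $R$ be a Noetherian local ring and $I$ a proper ideal with $\dim R/I\leq2$. Then $\size(I\wh R)=\size(I)$.
\end{theorem}
\begin{proof}
Put $\alpha=\sigma(\wh R)$. If $P$ is a minimal prime of $I$, then a minimal prime of $P\wh R$ is minimal over $I\wh R$ and has the same height as $P$. Hence $\height P\leq\alpha$ by Remark \ref{basic}, (iii).

We first show that $\sigma(R_\fp)\leq\alpha$ for every prime $\fp\neq\fm$ containing $I$. Since $\dim R_\fp/IR_\fp\leq1$, we may use Proposition \ref{one}. The heights of the minimal primes of $IR_\fp$ are at most $\alpha$. Let $\fq$ be a minimal prime of $\fp\wh R$, and let $A$ and $A'$ be the completions of $R_\fp$ and $\wh R_\fq$. The map $A\to A'$ is flat and local with Artinian closed fibre. Suppose that $\fq'$ is a prime of $A$ such that $IA+\fq'$ is primary to the maximal ideal. Then $A'/\fq'A'$ has the same dimension as $A/\fq'$, and $I$ generates an ideal primary to its maximal ideal. As $A'/\fq'A'$ is an $\wh R$-algebra,
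$$\dim A/\fq'=\sigma(A'/\fq'A')\leq\alpha.$$
Thus $\sigma(R_\fp)=h(IR_\fp)\leq\alpha$.

There may be infinitely many such primes, and we now treat almost all of them at once. Let $P_1,\ldots,P_t$ be the minimal primes of $I$. By generic freeness \cite[Theorem 14.4]{e}, there is $g_i\notin P_i$ such that every graded component of $(\gr_{P_i}R)_{g_i}$ is free over $(R/P_i)_{g_i}$. We may assume that $g_i\in P_j$ for all $j\neq i$, so that $P_iR_{g_i}$ is the radical of $IR_{g_i}$. The $P_i$-adic filtration shows that $R_{g_i}/P_i^nR_{g_i}$ has a filtration with $\ell(R_{P_i}/P_i^nR_{P_i})$ factors isomorphic to $(R/P_i)_{g_i}$. Therefore
$$\sigma(R_{g_i})\leq\height P_i\leq\alpha.$$
The ideal $I+(g_1,\ldots,g_t)$ lies in no $P_i$, so its quotient ring has dimension at most one. Hence it lies in only finitely many primes $\fp_1,\ldots,\fp_m$ different from $\fm$. Apply Proposition \ref{closed} to the multiplicative sets $\{g_i^n:n\geq0\}$ and $R\setminus\fp_j$. We obtain $\sigma(R)=\alpha$.
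\end{proof}

\begin{corollary}
If $R$ is a Noetherian local ring of dimension at most three, then $\size(I\wh R)=\size(I)$ for every ideal $I$.
\end{corollary}
\begin{proof}
We may assume that $I$ is proper. Let $\fq$ be a minimal prime of $R$. If $I\subseteq\fq$, then $\sigma(R/\fq)=0$. Otherwise $\dim R/(I+\fq)\leq2$, and Theorem \ref{two} gives $\sigma(R/\fq)=\sigma(\wh R/\fq\wh R)\leq\sigma(\wh R)$. Now apply Lemma \ref{components}, (i).
\end{proof}

\begin{remark}\label{open}
Our results leave Jiang's question open for Noetherian local rings only when $\dim R\geq4$ and $\dim R/I\geq3$, and then in two situations. The first is that $R$ does not have prime characteristic. Here we have no substitute for Lemma \ref{frobenius}, which allowed one finite free extension to serve for all powers of $I$. The second is that $R$ has prime characteristic, but for some prime $\fp\supseteq I$ every generic point of the formal fibre over $\fp$ has an inseparable residue field extension and a local ring which is not a complete intersection. Such a ring is neither a Nagata ring nor a homomorphic image of a regular local ring.
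\end{remark}

\end{document}
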